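# Streaming Complexity of Tree Isomorphism

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the streaming complexity of tree isomorphism, up to a factor $\sqrt{\log n}$, for every constant number of passes. The input consists of two rooted unordered trees, written as parenthesis words of total length $n$.

We give a randomized one-pass algorithm with memory space $O(\sqrt{n\log n})$. We also prove that $p$ passes require memory space $\Omega(\sqrt n/p)$, even when each pass may run in either direction. This separates tree isomorphism from checking parentheses or priority queues, where one reverse pass brings the memory down from about $\sqrt n$ to polylogarithmic.

The algorithm uses the first tree to decide where to cut the second one. Some such dependence is necessary: hashing a single tree up to isomorphism in one pass requires linear memory.

The lower bound cannot come from cutting the stream in two, since every such cut has logarithmic communication complexity. Instead, we hide one input of Set-Disjointness from all forward passes, and the other from all reverse passes.

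## 1 Introduction

Tree isomorphism asks whether two rooted trees are equal up to the order of siblings. It is the equality test for terms with commutative operators, and for XML or JSON documents whose fields are unordered. It can be solved in linear time [1], in logarithmic space [11], and in alternating logarithmic time when the trees are written as parenthesis words [3]. All these algorithms have random access to their input.

A streaming algorithm reads its input sequentially, once or a few times, and tries to keep little memory. If the trees arrive as arbitrary lists of edges, one pass requires linear memory (see [16, Section 1.2]). Structured documents, however, arrive in depth-first order. In that setting one can attach a polynomial to each tree, as Miller and Reif do [13], and evaluate it at a random point with a stack. This takes $O(h\log n)$ bits for trees of depth $h$, which gives nothing for deep trees. To our knowledge, no sublinear bound was known for arbitrary trees.

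Several other problems on nested inputs are well understood. Magniez, Mathieu and Nayak [12] recognize well-parenthesized words over two types of parentheses in one pass with $O(\sqrt{n\log n})$ bits. With $p$ passes in the same direction, $\Omega(\sqrt n/p)$ bits are needed [4, 8]. Yet two passes in opposite directions need only $O(\log^2 n)$ bits [12]. A reverse pass has the same effect on the validation of binary XML documents [10] and on checking priority queues [6]. François and Magniez [6] point out this recurring pattern.

Lower bounds that survive reverse passes are usually obtained from two-party communication (see e.g. [7]). That method fails for the problems above, and it fails for tree isomorphism too (**Fact 5.1**). One could therefore expect a polylogarithmic algorithm with reverse passes. We show that there is none.

In Section 3, we design a one-pass algorithm with memory space $O(\sqrt{n\log n})$ (**Theorem 3.5**). As in [12], short factors are processed exactly and the rest is compressed into about $\sqrt n$ fingerprints. The new difficulty is that a long path has to be fingerprinted before we know where it branches, and a fingerprint cannot be cut afterwards. We leave the paths of the first tree uncut, but we record their branching depths. The second tree is cut at those depths while it is read (**Lemma 3.4**). Its pieces can then be reassembled to match any path of the first tree.

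In Section 4, we study trees with a single branching, which we call forks. They show that the asymmetry of our algorithm is unavoidable. A fingerprint that depends only on the isomorphism class of a tree needs $\Omega(n)$ bits of memory in one pass, whereas two passes suffice with $O(\sqrt{n\log n})$ bits (**Theorem 4.3**).

In Section 5, we combine forks with their mirror images. A fork hides one bit from forward passes, and a mirrored fork hides one bit from reverse passes. Our two trees are isomorphic exactly when the two families of hidden bits are disjoint. We first show that the states of any algorithm satisfy a product identity (**Lemma 5.5**), and then that they say little about a typical hidden bit (**Lemma 5.6**). It follows that $p$ passes, in any directions, require $\Omega(\min\{h,\sqrt n\}/p)$ bits on trees of depth $h$ (**Theorem 5.4**). The use of many Augmented Index instances comes from [12, 4, 8], and the overall plan follows the cut-and-paste proof for Set-Disjointness [2]. The new step is a chain rule that reveals the input first from right to left and then from left to right.

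We do not remove the factor $\sqrt{\log n}$, and we do not determine the optimal dependence on $p$ when $p$ is unbounded.

## 2 Definitions and Preliminaries

We write $[N]=\{1,\dots,N\}$. For a word $x$, its $i$-th letter is $x(i)$, and $x[i,j]=x(i)\cdots x(j)$. The empty word is $\varepsilon$. Logarithms are in base 2.

**Trees and Words.** All trees are rooted, and the root has depth 0. Once the children of each node are ordered, the *word* of a node is an opening parenthesis, followed by the words of its children, followed by a closing parenthesis. The word of a tree is the word of its root. An *isomorphism* preserves the root and the parent relation, but ignores the order of children.

The *canonical word* $\mathrm{can}(v)$ is defined in the same way, with the canonical words of the children sorted lexicographically. Two nodes have the same canonical word exactly when their subtrees are isomorphic [1]. The *mirror image* $\overline u$ of a word $u$ is obtained by reversing $u$ and exchanging the two parentheses. The word of a tree and its mirror image describe isomorphic trees.

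A *labeled tree* has a positive integer on each node, and isomorphisms must preserve these labels. Its *expansion* is the unlabeled tree obtained by attaching $a$ new leaves to each node of label $a$. The original nodes are exactly the non-leaves of the expansion. Hence two labeled trees are isomorphic if and only if their expansions are. In particular, our algorithm also handles any fixed set of labels written on the opening parentheses.

**Streaming Algorithms.** An instance of tree isomorphism is a stream $u_1\#u_2$ of length at most $n$, where $u_1,u_2$ are the words of two trees $T_1,T_2$. The bound $n$ is known in advance.

A *bidirectional $p$-pass algorithm with memory space $s$* reads the stream $p$ times and keeps at most $s$ bits. Each pass is either *forward* (left to right) or *reverse*, and the directions are fixed in advance. Unless stated otherwise, the algorithm must be correct with probability at least $2/3$ on every instance. In our lower bounds, time is unlimited and the random string is available for free.

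**Fingerprints.** We use polynomial fingerprints in the style of Karp and Rabin [9]. Let $q$ be a prime between $n^6$ and $2n^6$, and choose $\xi,\zeta\in\mathbb F_q$ independently and uniformly. Identify the two parentheses with 1 and 2. For an integer $0\le d\le n$ and a word $w$, set
$$f(d,w)=\xi-d-\sum_{t=1}^{|w|}w(t)\,\zeta^t .$$
The *fingerprint* of a multiset $M$ of such pairs is $f(M)=\prod_{(d,w)\in M}f(d,w)$. The *weight* of $M$ is $\sum_{(d,w)\in M}\max\{1,|w|\}$.

**Fact 2.1.** *Two distinct multisets of weight at most $n$ have the same fingerprint with probability at most $n^{-5}$.*

*Proof.* Regard $\xi,\zeta$ as variables. Distinct pairs give distinct polynomials $f(d,w)$, each monic of degree one in $\xi$. By unique factorization, distinct multisets give distinct products. These have total degree at most $n$, so the Schwartz–Zippel lemma [15] bounds the probability by $n/q$. ∎

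**Information Theory.** We use the chain rules for mutual information and for the relative entropy $\mathrm D(\nu\|\mu)$ [5]. We use Pinsker's inequality in the following form: if $g$ takes values in $[0,1]$, then $|\mathbb E_\nu g-\mathbb E_\mu g|\le\sqrt{\mathrm D(\nu\|\mu)}$. The next fact is the standard one-way bound for Augmented Index, which goes back to [14].

**Fact 2.2.** *Let $z\in\{0,1\}^N$ and $l\in[N]$ be independent and uniform. Let $\beta$ be a function of $z$ with at most $2^c$ values. Then*
$$\mathbb E\,\Big|\Pr\big(z(l)=1\ \big|\ \beta,\,l,\,z[l+1,N]\big)-\tfrac12\Big|\le\sqrt{c/N}.$$

*Proof.* By the chain rule, $\mathrm I(z(l):\beta\mid l,z[l+1,N])=\mathrm I(z:\beta)/N\le c/N$. The left-hand side is the expected relative entropy between the conditional law of $z(l)$ and a uniform bit. Apply Pinsker's and Jensen's inequalities. ∎

## 3 One-Pass Algorithm

### 3.1 Skeletons and Their Paths

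Let $B=\lceil\sqrt{n\log n}\,\rceil$ and $\kappa=\lceil n/B\rceil$.

**Definition 3.1.** A node is *heavy* if it is the root or if its word is longer than $B$. The heavy nodes of a tree form a subtree, called its *skeleton*. A heavy node is *branching* if it has at least two heavy children. A *twig* is a non-heavy child of a heavy node.

The leaves of a skeleton have disjoint words. A skeleton therefore has at most $\kappa$ leaves and at most $\kappa-1$ branching nodes.

We keep the next $B$ letters of the stream in a buffer. An opening parenthesis at the front of the buffer, other than that of the root, starts a twig if and only if it is closed within the buffer. In that case we compute the canonical word of the twig and remove the twig from the buffer. This takes $O(B)$ bits and polynomial time: visit the closing parentheses from left to right, and at each one sort the words of the children in place.

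Each tree thus becomes a sequence of *events*: `open` and `close` for each heavy node, and `twig(w)` for each twig with canonical word $w$. The *depth of an event* is the depth of the heavy node concerned, which for a twig is its parent. A counter provides this depth.

In this section, a *path* is a nonempty downward path in a skeleton, and its first node is its *top*. A heavy node *hangs off* a path $P$ if it is not in $P$ but its parent is. The *content* $M(P)$ is the multiset containing, for each node $v\in P$ of depth $d$:

- the pair $(d,\varepsilon)$;
- the pair $(d,\mathrm{can}(t))$ for each twig $t$ that is a child of $v$.

We write $f(P)=f(M(P))$. If $P$ is cut into consecutive paths, then $f(P)$ is the product of their fingerprints.

The two skeletons have at most $n^2$ paths, and each content has weight at most $n$. By Fact 2.1, the following holds with probability at least $1-1/n$:
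$$f(P)=f(P')\iff M(P)=M(P')\qquad\text{for all paths }P,P'.\tag{1}$$

Two heavy nodes, in the same tree or not, are *equivalent* if they have the same depth and isomorphic subtrees.

**Lemma 3.2.** *Let $P,P'$ be paths with tops $v,v'$. Say that they* match *if $M(P)=M(P')$ and some bijection between the nodes hanging off $P$ and those hanging off $P'$ pairs equivalent nodes.*

1. *If $P$ and $P'$ match, then $v$ and $v'$ are equivalent.*
2. *If $v$ and $v'$ have the same depth and an isomorphism between their subtrees maps $P$ onto $P'$, then $P$ and $P'$ match.*

*Proof.* For (1), equality of contents shows that $P$ and $P'$ occupy the same depths, and that their nodes at each depth have the same twigs up to isomorphism. Equivalent hanging nodes have equal depths, so they hang off corresponding nodes. Mapping $P$ onto $P'$ and combining the isomorphisms of twigs and of hanging subtrees gives an isomorphism.

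For (2), the isomorphism preserves depths and lengths of words. It therefore maps heavy nodes to heavy nodes and twigs to twigs. ∎

### 3.2 Notations and Algorithm Description

We decompose the two skeletons in different ways.

**Threads of the First Tree.** In $T_1$, the first heavy child of a heavy node continues the *thread* of its parent. The root and all other heavy children start new threads. Each thread is a path ending at a leaf of the skeleton, so there are at most $\kappa$ threads. The top of a thread is the root or a child of a branching node. The *children* of a thread are the threads whose tops hang off it.

Algorithm 1 computes the threads, together with the set $D$ of depths of the branching nodes of $T_1$.

**Algorithm 1: Reading the first tree**

```
Input: events of T1
Data structure:
  D <- empty set
  one record (depth of top, parent, fingerprint) per thread
  cur <- nil      // thread of the current heavy node
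Code:
For each event, of depth d
  open:    If d = 0, create the record (0, nil, 1) and make it cur
           Else if the last non-twig event was a close
              Add d-1 to D
              Create the record (d, cur, 1) and make it cur
           Multiply the fingerprint of cur by f(d, empty word)
  twig(w): Multiply the fingerprint of cur by f(d, w)
  close:   If the top of cur has depth d, cur <- parent of cur
```

**Proposition 3.3.** *Algorithm 1 computes $D$ and the tree of threads with their fingerprints, using $O(\kappa\log n)$ bits.*

*Proof.* A heavy node other than the root is the first heavy child of its parent exactly when the preceding non-twig event is an `open`. Thus threads are created at the right nodes, and `cur` is always the thread of the current heavy node. Each pair of a content is multiplied in once. There are at most $\kappa$ records, and $|D|\le\kappa-1$. ∎

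**Chains of the Second Tree.** For a heavy node $v$ of $T_2$, let $C(v)$ be the path that starts at $v$ and descends until it reaches a leaf of the skeleton or a branching node. A *chain* is a path $C(v)$ where $v$ is the root or a child of a branching node. The chains partition the skeleton, and there are at most $2\kappa$ of them. The *children* of a chain are the chains whose tops hang off it.

While going down, we do not know where a chain ends. But if the trees are isomorphic, then $T_2$ only branches at depths in $D$. Call a heavy node of $T_2$ a *head* if it is the root or if the depth of its parent is in $D$. Algorithm 2 starts a new fingerprint at every head. On the way up, it removes the cuts that turn out to be useless.

**Algorithm 2: Reading the second tree**

```
Input: events of T2, set D
Data structure:
  Stack <- empty stack of records (depth, fingerprint, list of records)
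Code:
For each event, of depth d
  open:    If d = 0 or d-1 is in D, push (d, 1, empty list)
           Else if the last non-twig event was a close, Reject
           Multiply the fingerprint of top(Stack) by f(d, empty word)
  twig(w): Multiply the fingerprint of top(Stack) by f(d, w)
  close:   If top(Stack) has depth d
              Pop R from Stack
              If the list of R consists of a single record R'
                 Multiply the fingerprint of R by that of R'
                 Replace the list of R by the list of R', discard R'
              If Stack is empty, output R
              Else append R to the list of top(Stack)
```

### 3.3 Algorithm Analysis

**Lemma 3.4.** *Algorithm 2 rejects if and only if $T_2$ has a branching node whose depth is not in $D$. Otherwise it outputs the tree of chains with their fingerprints. It uses $O(\kappa\log n)$ bits.*

*Proof.* The rejection test succeeds exactly when we open a second heavy child of a node whose depth is not in $D$. This proves the first claim.

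Assume that there is no rejection. The *segment* of a head $v$ consists of $v$ and the heavy descendants reached from $v$ without entering another head. A node whose depth is not in $D$ has at most one heavy child. All heavy children of a node whose depth is in $D$ are heads. Hence the segment is a path, and the nodes hanging off it are heads and children of its last node.

The stack holds one record for each head between the root and the current heavy node. So when the record of $v$ is popped, it holds the fingerprint of the segment of $v$ and the records of the heads hanging off that segment.

We claim that, after the `close` event of $v$, its record holds $f(C(v))$ and the records of the nodes hanging off $C(v)$. We argue by induction from the leaves. If the last node of the segment has exactly one heavy child $v'$, then $C(v)$ is the segment followed by $C(v')$, and the algorithm performs this merge. Otherwise $C(v)$ is the segment itself. Applied at the root, the claim gives the stated output.

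At any time before the algorithm stops, the stack has at most $|D|+1\le\kappa$ records. The other records form a forest whose internal nodes have at least two children, and whose leaves correspond to distinct leaves of the skeleton. There are at most $2\kappa$ of them. With linked lists, each record takes $O(\log n)$ bits. ∎

**Theorem 3.5.** *Tree isomorphism has a one-pass randomized streaming algorithm with error at most $1/n$, polynomial running time and memory space $O(\sqrt{n\log n})$.*

*Proof.* Run Algorithm 1 on $T_1$ and Algorithm 2 on $T_2$. If Algorithm 2 rejects, the two trees have different sets of branching depths, so they are not isomorphic. Otherwise we finish in two steps, without reading the stream. Assume that (1) holds.

*Numbering the chains.* Process the chains, children before parents. Give a chain the number of an earlier chain that has the same fingerprint and the same multiset of numbers on its children. If there is none, give it a new number.

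By induction, two chains receive the same number exactly when their tops are equivalent. One direction is Lemma 3.2(1). For the other, an isomorphism between the subtrees of two such tops maps one chain onto the other, so Lemma 3.2(2) applies.

*Numbering the threads.* Process the threads, children before parents. For a thread $P$, consider every path $P'$ of $T_2$ that runs from the top of a chain $C$ to a leaf of the skeleton. Such a path is a union of chains, so we can compute $f(P')$ and list the chains whose tops hang off it. Look for a path $P'$ such that:

- $f(P')=f(P)$;
- the chains hanging off $P'$ carry the same multiset of numbers as the children of $P$.

If there is one, give $P$ the number of $C$. Otherwise reject. Accept once all threads are numbered.

By induction and Lemma 3.2(1), whenever a thread receives the number of a chain, their tops are equivalent. If we accept, the root of $T_1$ is therefore equivalent to a node of $T_2$. That node has depth 0, so the trees are isomorphic.

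Conversely, let $\psi$ be an isomorphism from $T_1$ to $T_2$, and let $P$ be a thread whose children are numbered. The top of $P$ is the root or a child of a branching node, so its image is the top of a chain. Also, $\psi(P)$ ends at a leaf of the skeleton. Hence $P'=\psi(P)$ is among the paths considered. It passes both tests by Lemma 3.2(2), because the chain numbers identify equivalence classes. So we never reject.

Both steps take polynomial time and $O(\kappa\log n)$ bits. Together with the buffer, the memory space is $O(B+\kappa\log n)=O(\sqrt{n\log n})$. ∎

## 4 The Special Case Of Forks

We now introduce the building block of our lower bounds. On its own, it already shows that the two trees cannot be hashed independently.

### 4.1 Hard Fork Instances

A downward path in a labeled tree *spells* a binary word $w$ if its successive labels are $1+w(1),1+w(2),\dots$.

**Definition 4.1.** Let $x\in\{0,1\}^N$, $k\in[N]$, $\sigma\in\{0,1\}$ and $t\in\{1,2\}$. The *fork* $F_t(x,k,\sigma)$ is the following labeled tree. Its root has label $t$. Below the root is a first path, spelling $x\cdot\sigma$. A second path, spelling $0\cdot x[k+1,N]\cdot(1-\sigma)$, is attached to the parent of the $k$-th node of the first path.

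**Fact 4.2.** *The forks $F_t(x,k,0)$ and $F_t(x,k,1)$ are isomorphic if and only if $x(k)=0$.*

*Proof.* A fork has a single node with two children, and the part above that node does not depend on $\sigma$. The two branches below it spell
$$x(k)\cdot x[k+1,N]\cdot\sigma\qquad\text{and}\qquad 0\cdot x[k+1,N]\cdot(1-\sigma).$$
If $x(k)=0$, changing $\sigma$ exchanges the two branches. If $x(k)=1$, then $\sigma$ is the last bit of the only branch that starts with 1. ∎

In the expansion of a fork, put the new leaves first at each node, and the first path before the second one. Cut the resulting word just after the leaves of the $N$-th node of the first path. It factors as
$$\mathrm{pre}_t(x)\cdot\mathrm{suf}(k,x[k+1,N],\sigma).\tag{2}$$
The first factor opens the root and the $N$ nodes spelling $x$, each followed by its leaves, so it depends only on $t$ and $x$. The second factor writes the last node of the first path, closes $N-k+1$ nodes, writes the second path, and closes $k$ nodes. It does not depend on $x[1,k]$.

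A fork has at most $2N+3$ nodes, so its expansion has at most $6N+9$.

### 4.2 Canonical Fingerprints

A *canonical fingerprinting algorithm* reads the word $u$ of one tree, of length at most $n$. Using a random string $\rho$, it outputs a value $g_\rho(u)$ of arbitrary length. For any two words $u,u'$, the probability that $g_\rho(u)=g_\rho(u')$ must be at least $2/3$ if the trees are isomorphic, and at most $1/3$ otherwise.

**Theorem 4.3.** *Every canonical fingerprinting algorithm with one forward pass has memory space $\Omega(n)$. With two forward passes, memory space $O(\sqrt{n\log n})$ is enough.*

*Proof.* Take $N=\Theta(n)$ such that the words (2) have length at most $n$. Choose $x$ and $k$ uniformly. Let $s$ be the memory space, and let $\beta$ be the state of the algorithm after reading $\mathrm{pre}_1(x)$.

From $\rho$, $\beta$, $k$ and $x[k+1,N]$, we can finish the run both for $\sigma=0$ and for $\sigma=1$. Guess that $x(k)=0$ exactly when the two outputs are equal. By Fact 4.2, this guess is right with probability at least $2/3$. For each fixed $\rho$, Fact 2.2 bounds its success probability by $1/2+\sqrt{s/N}$. Hence $s\ge N/36$.

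With two passes, first run Algorithm 1 to get the set $D$ of the tree itself. Then run Algorithm 2 on the same tree. Output the tree of chains, labeled by their fingerprints, with children sorted recursively. Isomorphic trees always give the same output. If two trees give the same output and (1) holds for them, then they are isomorphic, by Lemma 3.2(1) applied from the leaves upward. ∎

## 5 Lower Bound With Reverse Passes

### 5.1 Hidden Disjointness

We first explain why two players are not enough.

**Fact 5.1.** *Suppose that one player holds a prefix of $u_1\#u_2$ and another holds the rest. They can decide isomorphism with $O(\log n)$ bits of randomized communication.*

*Proof.* By symmetry, assume that the second player holds all of $u_2$. For a node $v$, let $S(v)$ be the multiset of pairs $(\mathrm{depth}(w),\mathrm{can}(w))$, where $w$ is outside the path from the root to $v$ but has its parent on that path.

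Let $v$ be the deepest node of $T_1$ that is open at the cut, or the root if there is none. The trees are isomorphic if and only if $S(v)=S(v')$ for some node $v'$ of $T_2$ at the depth of $v$. Each subtree counted in $S(v)$ lies entirely on one side of the cut. The first player sends $\xi$, $\zeta$, the depth of $v$, and the fingerprint of her part of $S(v)$. The second player multiplies it by the fingerprint of his part and tries every $v'$. Fact 2.1 and a union bound control the error. ∎

Our intermediate problem therefore has many pieces.

**Definition 5.2.** An instance of $\mathrm{HD}(m,N)$ is a sequence $G=(G_1,\dots,G_m)$, where $G_j=(x_j,k_j,z_j,l_j)$ with $x_j,z_j\in\{0,1\}^N$ and $k_j,l_j\in[N]$. Let
$$y_j=\big(k_j,\ x_j[k_j+1,N],\ l_j,\ z_j[l_j+1,N]\big).$$
The instance is presented as a stream of $3m$ *blocks*
$$x_1,y_1,z_1,\ x_2,y_2,z_2,\ \dots,\ x_m,y_m,z_m .$$
Its *hidden bits* are $X_j=x_j(k_j)$ and $Z_j=z_j(l_j)$. The task is to decide whether the instance is *disjoint*, that is, whether there is no $j$ with $X_j=Z_j=1$.

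A forward pass learns $l_j$ in time to read $Z_j$, but learns $k_j$ too late to read $X_j$. For a reverse pass, the situation is the opposite.

A *block algorithm* makes $r$ passes, in directions fixed in advance, and keeps $s$ bits between blocks. Its next state may be any function of its current state, the current block and its position, the number of the pass, and the random string. Its answer is determined by its last state and the random string.

**Proposition 5.3.** *Every block algorithm for $\mathrm{HD}(m,N)$ with error at most $1/3$ satisfies $rs\ge\min\{m,N\}/108^2$.*

The proof is in Section 5.3.

### 5.2 The Lower Bound

**Theorem 5.4.** *Let $h\ge5$. Every bidirectional $p$-pass algorithm for tree isomorphism has memory space $\Omega(\min\{h,\sqrt n\}/p)$, even if both trees are promised to have depth at most $h$.*

*Proof.* Take an instance of $\mathrm{HD}(N,N)$. For $j\in[N]$ and bits $\sigma,\sigma'$, let $H_j(\sigma,\sigma')$ be the labeled tree whose root has label $j$ and two subtrees, $F_1(x_j,k_j,\sigma)$ and $F_2(z_j,l_j,\sigma')$. Let $T_1$ and $T_2$ have roots of label 1, with the following subtrees in this order:
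$$\begin{aligned}
T_1:&\quad H_1(0,0),\dots,H_N(0,0),\ H_1(1,1),\dots,H_N(1,1),\\
T_2:&\quad H_1(0,1),\dots,H_N(0,1),\ H_1(1,0),\dots,H_N(1,0).
\end{aligned}$$

*Correctness.* Fix $j$. Let $A_\sigma$ be the isomorphism class of $F_1(x_j,k_j,\sigma)$, and let $A'_\sigma$ be that of $F_2(z_j,l_j,\sigma)$. The two forks in $H_j$ have different root labels, so an isomorphism cannot exchange them. The subtrees with root label $j$ in $T_1$ and $T_2$ can thus be matched if and only if, as multisets,
$$\{(A_0,A'_0),(A_1,A'_1)\}=\{(A_0,A'_1),(A_1,A'_0)\}.$$
This holds exactly when $A_0=A_1$ or $A'_0=A'_1$. By Fact 4.2, it is equivalent to $X_j=0$ or $Z_j=0$. Hence $T_1$ and $T_2$ are isomorphic if and only if the instance is disjoint.

*Simulation.* In the expansion of $H_j(\sigma,\sigma')$, put the $j$ leaves of the root first. Write the first fork as in (2), and the second fork as the mirror image of (2). The resulting word has three consecutive parts:

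1. the opening parenthesis of the root, its $j$ leaves, and $\mathrm{pre}_1(x_j)$;
2. $\mathrm{suf}(k_j,x_j[k_j+1,N],\sigma)\cdot\overline{\mathrm{suf}(l_j,z_j[l_j+1,N],\sigma')}$;
3. $\overline{\mathrm{pre}_2(z_j)}$ and the closing parenthesis of the root.

Given $j,\sigma,\sigma'$, these parts are determined by $x_j$, $y_j$ and $z_j$ respectively. Apart from a few fixed letters, the stream $u_1\#u_2$ is therefore produced block by block from four consecutive copies of the stream of $\mathrm{HD}(N,N)$.

One pass over $u_1\#u_2$ is simulated by four passes in the same direction over the blocks. So a bidirectional $p$-pass algorithm with memory space $s$ gives a block algorithm with $r=4p$ and the same $s$. Proposition 5.3 yields $s=\Omega(N/p)$.

*Size.* The expansion of $H_j$ has at most $2(6N+9)+N+1\le32N$ nodes. Each expanded tree has at most $66N^2$ nodes and depth $N+4$, and the stream has length at most $265N^2$. It remains to take $N=\min\{h-4,\lfloor\sqrt{n/265}\rfloor\}$. ∎

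### 5.3 Final Analysis

Fix a block algorithm for $\mathrm{HD}(m,N)$, and fix its random string. Let $c=rs$. The *transcript* $\Pi=\Pi(G)$ is the list of the states at the ends of the $r$ passes. It takes at most $2^c$ values and determines the answer.

Let $\pi=(\pi_1,\dots,\pi_r)$ be any list of states, and let $\pi_0$ be the initial state. The *forward machine* of $\pi$ runs all forward passes simultaneously, starting pass $t$ in state $\pi_{t-1}$. It accepts if each such pass $t$ ends in state $\pi_t$. The *reverse machine* of $\pi$ does the same for the reverse passes. Each machine reads the stream once and has at most $2^c$ states. By induction on $t$,
$$\Pi(G)=\pi\iff\text{both machines of $\pi$ accept }G.\tag{3}$$

For every instance $G$, whether or not its transcript is $\pi$, we define two states:

- $\alpha_i^\pi$ is the state of the forward machine just after it reads $x_i$. It is a function of $(G_{<i},x_i)$.
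- $\beta_i^\pi$ is the state of the reverse machine just after it reads $z_i$. It is a function of $(z_i,G_{>i})$.

Finally, let
$$W_i=(\Pi,\ \alpha_i^\Pi,\ y_i,\ \beta_i^\Pi).$$

Let $\lambda$ be the uniform distribution on quadruples $(x,k,z,l)$. Under $\lambda$, the two hidden bits are independent and uniform. Let $\mu$ be the distribution in which $G_1,\dots,G_m$ are independent, each drawn from $\lambda$ conditioned on its hidden bits not being $(1,1)$.

For bits $a,b$, let $\mu^i_{ab}$ be the same distribution, except that $G_i$ is drawn from $\lambda$ conditioned on $(X_i,Z_i)=(a,b)$. Instances drawn from $\mu^i_{00}$ are disjoint, and instances drawn from $\mu^i_{11}$ are not. Let $w^i_{ab}$ be the law of $W_i$ under $\mu^i_{ab}$.

**Lemma 5.5 (Product lemma).** *For every $i$ and every value $\omega$ of $W_i$,*
$$w^i_{11}(\omega)\,w^i_{00}(\omega)=w^i_{01}(\omega)\,w^i_{10}(\omega).$$

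*Proof.* Write $\omega=(\pi,\alpha,y,\beta)$. The law of $y_i$ under $\mu^i_{ab}$ does not depend on $(a,b)$. Condition on $y_i=y$. The *left part* $(G_{<i},x_i)$ and the *right part* $(z_i,G_{>i})$ are then independent. The law of the left part depends only on $a$, and the law of the right part depends only on $b$.

By (3), the event $W_i=\omega$ is the intersection of two events:

- $\alpha_i^\pi=\alpha$, and the reverse machine of $\pi$, resumed in state $\beta$, accepts after reading $y$, $x_i$ and the blocks of $G_{<i}$.
- $\beta_i^\pi=\beta$, and the forward machine of $\pi$, resumed in state $\alpha$, accepts after reading $y$, $z_i$ and the blocks of $G_{>i}$.

The first event depends only on the left part, and the second only on the right part. Hence $w^i_{ab}(\omega)$ is a function of $a$ times a function of $b$. ∎

**Lemma 5.6 (Hiding lemma).** *Let $\eta=\sqrt{c/N}+2\sqrt{c/m}$. Then*
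$$\frac1m\sum_{i=1}^m\|w^i_{01}-w^i_{00}\|_1\le6\eta\qquad\text{and}\qquad\frac1m\sum_{i=1}^m\|w^i_{10}-w^i_{00}\|_1\le6\eta .$$

*Proof.* Reversing the stream exchanges the two inequalities, so we prove only the first.

Fix $\pi$ with $\mu(\Pi=\pi)>0$, and let $\nu$ be $\mu$ conditioned on $\Pi=\pi$. Then $c_\pi:=\mathrm D(\nu\|\mu)=\log(1/\mu(\Pi=\pi))$. The average of $c_\pi$ over the transcript is the entropy of $\Pi$, which is at most $c$.

For every instance $G$, define
$$V_j=(\beta_j^\pi,\ y_j,\ x_j).$$
The state in which the reverse machine reaches $z_j$ is a function of $V_{j+1}$, or is its initial state if $j=m$. We record three consequences.

- (a) $V_{>i}$ is a function of $G_{>i}$, and $V_i$ is a function of $(V_{>i},G_i)$.
- (b) $V_{<i}$ is a function of $(V_i,G_{<i})$.
- (c) $X_i$ is a function of $V_i$. Under $\nu$, the variable $W_i$ is a function of $(V_i,G_{<i})$.

*Step 1: the chain rule.* Reveal the instance in the order
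$$V_m,V_{m-1},\dots,V_1,\ G_1,G_2,\dots,G_m .$$
By (b), what is known just before $G_i$ is revealed is equivalent to $(V_{\ge i},G_{<i})$. The chain rule gives $c_\pi=\sum_i(d_i+e_i)$, where
$$\begin{aligned}
d_i&=\mathbb E_\nu\,\mathrm D\big(\nu(V_i\mid V_{>i})\ \big\|\ \mu(V_i\mid V_{>i})\big),\\
e_i&=\mathbb E_\nu\,\mathrm D\big(\nu(G_i\mid V_{\ge i},G_{<i})\ \big\|\ \mu(G_i\mid V_{\ge i},G_{<i})\big).
\end{aligned}$$

*Step 2: the bit $Z_i$ is nearly uniform under $\mu$.* Let
$$\theta_i=\mu(Z_i=1\mid V_{\ge i},G_{<i}),\qquad \delta_i=\mathbf 1[X_i=0]\cdot|\theta_i-\tfrac12| .$$
Under $\mu$, the variable $G_{<i}$ is independent of $G_{\ge i}$. By (a) and (c), both $\theta_i$ and $\delta_i$ are therefore functions of $V_{\ge i}$ alone.

Fix any value of $V_{>i}$, and any value of $(x_i,k_i)$ with $X_i=0$. Under $\mu$, the pair $(z_i,l_i)$ is then uniform, and $\beta_i^\pi$ is a function of $z_i$ with at most $2^c$ values. The rest of $V_i$ consists of $\beta_i^\pi$, $l_i$ and $z_i[l_i+1,N]$. Fact 2.2 applies, and shows that for every value of $V_{>i}$,
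$$\mathbb E_\mu[\delta_i\mid V_{>i}]\le\sqrt{c/N}.$$

*Step 3: passing from $\mu$ to $\nu$.* Apply Pinsker's inequality to the conditional laws of $V_i$ given $V_{>i}$, and then Jensen's inequality. This gives
$$\mathbb E_\nu[\delta_i]\le\sqrt{c/N}+\sqrt{d_i}.$$
Let $\theta'_i=\nu(Z_i=1\mid V_{\ge i},G_{<i})$. The same two inequalities, applied to the conditional laws of $G_i$, give $\mathbb E_\nu|\theta'_i-\theta_i|\le\sqrt{e_i}$. Hence
$$\mathbb E_\nu\big[\mathbf 1[X_i=0]\cdot|\theta'_i-\tfrac12|\big]\le\sqrt{c/N}+\sqrt{d_i}+\sqrt{e_i}.$$
By (c), the pair $(W_i,X_i)$ is a function of the variables on which $\theta'_i$ is conditioned. The triangle inequality then yields
$$\sum_\omega\big|\nu(W_i=\omega,X_i=0,Z_i=1)-\nu(W_i=\omega,X_i=0,Z_i=0)\big|\le2\big(\sqrt{c/N}+\sqrt{d_i}+\sqrt{e_i}\big).$$

*Step 4: averaging.* Multiply this inequality by $\mu(\Pi=\pi)$ and sum over $\pi$. The variable $W_i$ contains $\Pi$, and each allowed pair of hidden bits has probability $1/3$ under $\mu$. So the left-hand side becomes $\frac13\|w^i_{01}-w^i_{00}\|_1$.

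Now average over $i$. By Step 1, the averages of $d_i$ and of $e_i$ over $\pi$ and $i$ are at most $c/m$. By Jensen's inequality, the right-hand side is at most $2\eta$. ∎

*Proof of Proposition 5.3.* Fix the random string, an index $i$ and a value $\omega$. We claim that
$$w^i_{11}(\omega)\ge w^i_{00}(\omega)-|w^i_{01}(\omega)-w^i_{00}(\omega)|-|w^i_{10}(\omega)-w^i_{00}(\omega)|.$$
This is clear if $w^i_{00}(\omega)=0$. Otherwise, write $w^i_{01}(\omega)=(1+\gamma)w^i_{00}(\omega)$ and $w^i_{10}(\omega)=(1+\gamma')w^i_{00}(\omega)$, with $\gamma,\gamma'\ge-1$. Lemma 5.5 gives $w^i_{11}(\omega)=(1+\gamma)(1+\gamma')w^i_{00}(\omega)$. The claim follows from $(1+\gamma)(1+\gamma')\ge1-|\gamma|-|\gamma'|$.

Sum the claim over all $\omega$ whose transcript gives the answer "disjoint", and average over $i$. By Lemma 5.6,
$$\frac1m\sum_i\mu^i_{11}(\text{answer is “disjoint”})\ \ge\ \frac1m\sum_i\mu^i_{00}(\text{answer is “disjoint”})-12\eta .$$
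Now average over the random string. The left-hand side becomes at most $1/3$, and the first term on the right becomes at least $2/3$. Hence $\eta\ge1/36$. Since $\eta\le3\sqrt{c/\min\{m,N\}}$, we obtain $rs=c\ge\min\{m,N\}/108^2$. ∎

## References

[1] A. V. Aho, J. E. Hopcroft and J. D. Ullman. *The Design and Analysis of Computer Algorithms*. Addison-Wesley, 1974.

[2] Z. Bar-Yossef, T. S. Jayram, R. Kumar and D. Sivakumar. An information statistics approach to data stream and communication complexity. *Journal of Computer and System Sciences*, 2004.

[3] S. R. Buss. Alogtime algorithms for tree isomorphism, comparison, and canonization. In *Kurt Gödel Colloquium*, 1997.

[4] A. Chakrabarti, G. Cormode, R. Kondapally and A. McGregor. Information cost tradeoffs for Augmented Index and streaming language recognition. *SIAM Journal on Computing*, 2013. arXiv:1004.3304.

[5] T. M. Cover and J. A. Thomas. *Elements of Information Theory*. Wiley, second edition, 2006.

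[6] N. François and F. Magniez. Streaming complexity of checking priority queues. In *STACS*, 2013. arXiv:1209.4971.

[7] M. Grohe, C. Koch and N. Schweikardt. Tight lower bounds for query processing on streaming and external memory data. *Theoretical Computer Science*, 2007. arXiv:cs/0505002.

[8] R. Jain and A. Nayak. The space complexity of recognizing well-parenthesized expressions in the streaming model: the Index function revisited. *IEEE Transactions on Information Theory*, 2014. arXiv:1004.3165.

[9] R. M. Karp and M. O. Rabin. Efficient randomized pattern-matching algorithms. *IBM Journal of Research and Development*, 1987.

[10] C. Konrad and F. Magniez. Validating XML documents in the streaming model with external memory. *ACM Transactions on Database Systems*, 2013. arXiv:1012.3311.

[11] S. Lindell. A logspace algorithm for tree canonization. In *STOC*, 1992.

[12] F. Magniez, C. Mathieu and A. Nayak. Recognizing well-parenthesized expressions in the streaming model. *SIAM Journal on Computing*, 2014. arXiv:0911.3291.

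[13] G. L. Miller and J. H. Reif. Parallel tree contraction, part 2: further applications. *SIAM Journal on Computing*, 1991.

[14] P. B. Miltersen, N. Nisan, S. Safra and A. Wigderson. On data structures and asymmetric communication complexity. *Journal of Computer and System Sciences*, 1998.

[15] J. T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. *Journal of the ACM*, 1980.

[16] *A Polynomial Randomized-Deterministic Space Separation for Streaming Graph Isomorphism*. arXiv:2612.18900, 2026.
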